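\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\logdet}{logdet}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hyperbolic $L^2$-torsion as a positive integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The analytic $L^2$-torsion of Lott \cite{Lott} and Mathai \cite{Mathai}
assigns to a closed hyperbolic manifold of odd dimension a multiple of its
volume. Hess and Schick \cite{HS} found the sign of the factor and thereby
proved Lott's conjecture that it is never zero. They treat one degree of
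forms at a time, cut an oscillating integral at the integers, and compare
consecutive pieces. Olbrich \cite{Olbrich} builds on their result to treat
other symmetric spaces. The closest earlier argument, and the shortest known
to me, is that of Bergeron and Venkatesh \cite[\S5]{BV}, which also allows
twisted coefficients. They recognize the integrands as Lagrange interpolation
polynomials, regroup the sum along the intervals between the nodes, and show
that each partial sum is positive on its interval by counting the zeros of
its derivative.

This note replaces these sign arguments by one identity. If all the integrals
are rescaled to $[0,1]$, the alternating sum of the integrands is the sum of
the residues, in the upper half-plane, of one rational function. That
function is visibly positive on the real line. No interval is subdivided, no
partial sums are formed and no zeros are counted. The identity also gives the
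values of the factor as sums of positive terms, and it improves the growth
estimate of \cite{HS}. It does not give the signs of the individual
determinants, which the theorem does not involve.

The only geometric input is the formula for the heat trace of hyperbolic
space, from which the earlier proofs start as well. Its Mellin transform is
standard (see \cite[Lemma 3]{HS} and \cite[\S2]{BV}) and is derived again in
Lemma \ref{det}. Treating all degrees together, and reading the binomial
coefficients as interpolation weights, are features of \cite{BV}. The
contribution here is Lemma \ref{res} and its use.

\begin{definition}\label{def}
Let $M$ be a closed manifold of constant curvature $-1$ and dimension
$d=2n+1\ge3$, with fundamental group $G$. Write $\triangle_j|$ for the
Laplacian on coclosed $L^2$-forms of degree $j$ on $H^d$. By homogeneity,
$\theta_j(t)=\tr e^{-t\triangle_j|}(x,x)$ does not depend on $x$. With the
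sign and normalization of \cite{HS}, put
\[
\Tor_{(2)}(M)=2\sum_{j=0}^n(-1)^{j+1}\logdet_G(\triangle_j|),\qquad
\logdet_G(\triangle_j|)=\Vol(M)\,D(\theta_j),
\]
where
\[
D(f)=\frac{d}{ds}\bigg|_{s=0}\left[\frac1{\Gamma(s)}\int_0^1t^{s-1}f(t)\,dt\right]
+\int_1^\infty t^{-1}f(t)\,dt
\]
and the bracket is continued meromorphically from large $s$.
\end{definition}

Everything will be expressed through the odd polynomial of degree $d$
\[
W(y)=y\prod_{k=1}^n(y^2+k^2)=\prod_{k=-n}^n(y-ik).
\]

\begin{theorem}\label{main}
Every closed hyperbolic manifold $M$ of dimension $d=2n+1\ge3$ satisfies
$\Tor_{(2)}(M)=(-1)^n\alpha_d\Vol(M)$, where
\begin{equation}\label{alpha}
\alpha_d=\frac{n!}{\pi^{n+1}}\int_0^1\frac{u}{1-u^2}
\int_{-\infty}^\infty\left(\frac{W(uy)}{W(y)}-u^d\right)dy\,du\;>\;0 .
\end{equation}
The first values are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
d&3&5&7&9&11\\ \hline
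\alpha_d&\frac1{3\pi}&\frac{62}{45\pi^2}&\frac{221}{35\pi^3}&
\frac{32204}{945\pi^4}&\frac{1339661}{6237\pi^5}\\
\approx&0.106103&0.139598&0.203645&0.349847&0.701891
\end{array}
\]
\end{theorem}

We use the following heat trace formula \cite[Proposition 15]{Lott}; see also
\cite{CH}. For $0\le j\le n$ and $a=n-j$,
\begin{equation}\label{heat}
\theta_j(t)=C\binom{2n}{j}\int_{-\infty}^\infty e^{-t(\nu^2+a^2)}
\frac{\nu W(\nu)}{\nu^2+a^2}\,d\nu ,
\end{equation}
where
\[
C=\frac{(4\pi)^{-n-\frac12}}{\Gamma(n+\frac12)}=\frac{n!}{2\pi^{n+1}(2n)!}.
\]

\begin{lemma}\label{det}
For $0\le j\le n$ and $a=n-j$,
\[
D(\theta_j)=-2\pi i\,C\binom{2n}{j}\int_0^1\frac{u\,W(iau)}{1-u^2}\,du .
\]
\end{lemma}

\begin{proof}
Let $f(t)=t^{-k-\frac12}e^{-ta^2}$ with an integer $k\ge0$. The continuations
of $\int_0^1t^{s-1}f\,dt$ and $\int_1^\infty t^{s-1}f\,dt$ are regular at
$s=0$. As $1/\Gamma(s)=s+O(s^2)$, their sum takes the value $D(f)$ there.
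This sum is $\Gamma(s-k-\frac12)\,a^{2k+1-2s}$ if $a>0$. If $a=0$, the two
terms are $\pm(s-k-\frac12)^{-1}$ and cancel. In both cases
$D(f)=\Gamma(-k-\frac12)\,a^{2k+1}$.

For $P(\nu)=\nu^{2k}$, the Gaussian integral and the reflection formula now
give
\begin{align*}
D\left(\int_{-\infty}^\infty e^{-t(\nu^2+a^2)}P(\nu)\,d\nu\right)
&=\Gamma(k+\tfrac12)\,\Gamma(-k-\tfrac12)\,a^{2k+1}\\
&=-2\pi\,\frac{(-1)^ka^{2k+1}}{2k+1}=-2\pi\int_0^1aP(iau)\,du .
\end{align*}
By linearity, the first and last expressions agree for every even polynomial
$P$. Take $P(\nu)=\nu W(\nu)/(\nu^2+a^2)$, for which
$aP(iau)=iu\,W(iau)/(1-u^2)$, and use \eqref{heat}.
\end{proof}

Insert this in Definition \ref{def}. The term $a=0$ drops out because
$W(0)=0$, and we obtain the following.

\begin{corollary}\label{sum}
We have
\[
\frac{\Tor_{(2)}(M)}{\Vol(M)}
=(-1)^n\frac{n!}{\pi^{n+1}}\int_0^1\frac{u\,I(u)}{1-u^2}\,du,
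\qquad
I(u)=2\pi i\sum_{a=1}^n\frac{(-1)^a\,W(iau)}{(n+a)!\,(n-a)!}.
\]
\end{corollary}

\begin{lemma}\label{res}
For $0<u<1$,
\[
I(u)=\int_{-\infty}^\infty\left(\frac{W(uy)}{W(y)}-u^d\right)dy\;>\;0 .
\]
\end{lemma}

\begin{proof}
The integrand is a rational function of $y$ which has no real pole and is
$O(y^{-2})$ at infinity. Its poles in the upper half-plane are
$i,2i,\dots,ni$. The residue at $ia$ is $W(iau)/W'(ia)$, and
\[
W'(ia)=\prod_{-n\le k\le n,\;k\ne a}i(a-k)=(-1)^a\,(n+a)!\,(n-a)!\,.
\]
So the equality is the residue theorem. The integrand is positive because
\[
\frac{W(uy)}{W(y)}=u\prod_{k=1}^n\frac{u^2y^2+k^2}{y^2+k^2}
\]
and each of the $n$ fractions exceeds $u^2$.
\end{proof}

Corollary \ref{sum} and Lemma \ref{res} prove Theorem \ref{main} apart from
the table. The table comes from evaluating \eqref{alpha}, which we can do in
all dimensions at once.

\begin{corollary}\label{values}
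Write $W(y)=\sum_{m=0}^nw_my^{2m+1}$. For $0\le m<n$ the rational numbers
\[
b_m=2w_m\sum_{a=1}^n\frac{(-1)^{a+m+1}\,a^{2m+1}}{(n+a)!\,(n-a)!}
\]
are positive, and
\[
\alpha_{2n+1}=\frac{n!}{\pi^n}\,q_n,\qquad
q_n=\sum_{l=1}^n\frac{b_0+\dots+b_{l-1}}{2l+1}.
\]
\end{corollary}

\begin{proof}
By the definition of $I$, the coefficient of $u^{2m+1}$ in $I(u)$ is
$\pi b_m$. By Lemma \ref{res},
\[
I(u)=\sum_{m=0}^{n-1}(u^{2m+1}-u^{2n+1})
\int_{-\infty}^\infty\frac{w_m\,y^{2m+1}}{W(y)}\,dy .
\]
Hence the last integral, which is positive, equals $\pi b_m$. Summing
geometric progressions gives
\begin{equation}\label{h}
h_n(u):=\frac{u\,I(u)}{\pi(1-u^2)}=\sum_{l=1}^n(b_0+\dots+b_{l-1})\,u^{2l},
\end{equation}
and it remains to integrate over $[0,1]$.
\end{proof}

For $n\le5$ the numbers are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l|c}
n&w_0,\dots,w_{n-1}&b_0,\dots,b_{n-1}&q_n\\ \hline
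1&1&1&\frac13\\
2&4,\ 5&\frac23,\ \frac53&\frac{31}{45}\\
3&36,\ 49,\ 14&\frac35,\ \frac{49}{60},\ \frac{77}{30}&\frac{221}{210}\\
4&576,\ 820,\ 273,\ 30&\frac47,\ \frac{41}{63},\ \frac{13}{12},\ \frac{151}{42}&
\frac{8051}{5670}\\
5&14400,\ 21076,\ 7645,\ 1023,\ 55&
\frac59,\ \frac{5269}{9072},\ \frac{29051}{36288},\ \frac{2387}{1728},\
\frac{171809}{36288}&\frac{1339661}{748440}
\end{array}
\]
Multiplying the last column by $n!/\pi^n$ gives the table of Theorem
\ref{main} and completes its proof.

Hess and Schick also list computer approximations for $d\ge13$. Corollary
\ref{values} gives the exact number in each of these dimensions. It yields
$\alpha_{13}=1.61885\ldots$, in agreement with their list; I have not
repeated the numerical evaluation beyond that.

The proof of Lemma \ref{res} does not depend on the equal spacing of the
poles. For $0\le a_0<\dots<a_n$ and $V(y)=\prod_{k=0}^n(y^2+a_k^2)$, the
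substitutions $x=a_ku$ and the same residue computation give
\[
\sum_{k=0}^n\int_0^{a_k}\prod_{l\ne k}\frac{x^2-a_l^2}{a_k^2-a_l^2}\,dx
=\frac1\pi\int_0^1\!\int_{-\infty}^\infty
\left(\frac{V(uy)}{V(y)}-u^{2n+2}\right)\frac{dy\,du}{1-u^2}>0 .
\]
Sums of this form are the ones that arise in \cite{BV} for hyperbolic space
with twisted coefficients.

Finally, we sharpen \cite[Proposition 6]{HS}.

\begin{proposition}\label{growth}
For $n\ge2$,
\[
\alpha_{2n+1}\ge\frac{3n}{5\pi}\,\alpha_{2n-1}
\qquad\text{and}\qquad
\alpha_{2n+1}\ge\frac{n(n+1)}{2(2n+1)}\cdot\frac{n!}{\pi^n}.
\]
Moreover $\alpha_3<\alpha_5<\alpha_7<\cdots$.
\end{proposition}

\begin{proof}
Write $R_n$ for $W(uy)/W(y)$ in dimension $2n+1$, where $0<u<1$. Since
$R_{n-1}\ge u^{2n-1}$,
\[
R_n=R_{n-1}\left(u^2+\frac{(1-u^2)\,n^2}{y^2+n^2}\right)
\ge u^2R_{n-1}+u^{2n-1}\,\frac{(1-u^2)\,n^2}{y^2+n^2}.
\]
Subtract $u^{2n+1}$ and integrate over $y$. By Lemma \ref{res}, the
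polynomials \eqref{h} satisfy
\[
h_n(u)\ge u^2h_{n-1}(u)+n\,u^{2n}.
\]
As $h_1(u)=u^2$, induction gives $h_n(u)\ge\frac12n(n+1)u^{2n}$. Since
$q_n=\int_0^1h_n\,du$, the second inequality follows.

Next, $h_{n-1}$ is a positive combination of powers $u^{2l}$ with $l\ge1$.
Multiplication by $u^2$ changes the integral of such a power by the factor
$\frac{2l+1}{2l+3}\ge\frac35$. Thus $q_n\ge\frac35q_{n-1}$, which is the first
inequality. It gives $\alpha_{2n+1}>\alpha_{2n-1}$ for $n\ge6$, and the values
in Theorem \ref{main} cover $n\le5$.
\end{proof}

The proposition reveals a misprint in the arXiv version of \cite{HS}. It gives
$\alpha_{33}>9\cdot10^5$, whereas the table there has $252701$. That table
skips $d=31$, and its last four entries presumably belong to $d=31,33,35,37$.

\end{document}
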